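\documentclass{amsart}
\usepackage{amssymb}
\usepackage[author-year]{amsrefs}
\title{Sharp Extreme-Value Laws for the LIL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bP}{\overline{\Phi}}

\begin{document}
\begin{abstract}
We find the distribution of the tail supremum in the law of the iterated
logarithm (LIL) for Brownian motion, uniformly over its whole range and with a
remainder of exact order. This sharpens the Gumbel law of Khoshnevisan, Levin
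and Shi, and corrects its centering constant. For random walks with finite
variance we determine all possible limit laws and their domains of attraction.
Besides the Gumbel law there is exactly one further one-parameter family.
\end{abstract}
\maketitle

\section{Introduction}

Write $B$ for standard Brownian motion and $\LL_k$ for the $k$th iterate of
$\ln$. Fix $\kappa\in\{1,2\}$, and put $[x]=x$ if $\kappa=1$ and $[x]=|x|$ if
$\kappa=2$. By the LIL of \ocite{khintchine},
\begin{equation}
 R(t)=\sup_{s\ge t}\frac{[B(s)]}{\sqrt{2s\LL_2s}}
\end{equation}
decreases to $1$ almost surely. \ocite{kls} discovered that $2\LL_2t\,(R(t)-1)$,
suitably centered, converges to the Gumbel law $\Lambda(x)=\exp(-e^{-x})$.
Our aim is to describe the whole distribution of $R(t)$, and to decide what
becomes of the Gumbel law for a general random walk.

Let $\varphi$ and $\bP$ be the standard normal density and tail. Let
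$\lambda(a)$ be the smallest Dirichlet eigenvalue of $-\mathcal A$ on
$D_a=\{x:[x]<a\}$, where $\mathcal Af=\frac12(f''-xf')$. Lemma~\ref{eigen}
gives an explicit equation for it, and shows that
$\lambda(a)\sim\frac\kappa2a\varphi(a)$. Here is our main theorem.

\begin{theorem}\label{main}
There are constants $C$ and $t_0$ such that for all $t\ge t_0$ and all $r>1$,
\begin{equation}\label{eq:main}
 \P\{R(t)\le r\}=\Big(1-\theta(t,r)\,\bP\big(r\sqrt{2\LL_2t}\big)\Big)
 \exp\left(-\int_{\ln t}^\infty\lambda\big(r\sqrt{2\ln s}\big)\,ds\right),
\end{equation}
where $\frac12\le\theta(t,r)\le C$. Moreover, $\theta(t,r)\to\kappa$ as
$t\to\infty$, uniformly over bounded sets of $r>1$.
\end{theorem}

Thus the exponential in \eqref{eq:main} gives the probability up to a factor
$1+O((\ln t)^{-r^2})$, however small that probability is. To recover the Gumbel
law, set
\begin{equation}
 U(t)=2\LL_2t\,\big(R(t)-1\big)-\tfrac32\LL_3t+\LL_4t
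 +\ln\big(3\sqrt\pi/\kappa\big).
\end{equation}

\begin{corollary}\label{gumbel}
As $t\to\infty$, uniformly in $x\in\R$,
\begin{equation}
 \P\{U(t)\le x\}=\Lambda(x)-\frac23\,e^{-x}\Lambda(x)\,\frac{\LL_4t}{\LL_3t}
 +O\left(\frac1{\LL_3t}\right).
\end{equation}
In particular, $\sup_x|\P\{U(t)\le x\}-\Lambda(x)|\sim2\LL_4t/(3e\LL_3t)$.
\end{corollary}

Theorem 1.1 of \ocite{kls} has $\ln(3/(\kappa\sqrt2))$ in place of
$\ln(3\sqrt\pi/\kappa)$. Remark~\ref{constant} explains the difference.

Those authors also proved that $U(t)=o(\LL_3t)$ a.s.\ when $\kappa=1$. The
upper classes of $U$ are given by the test of Kolmogorov and \ocite{erdos},
which yields $\limsup U(t)/\LL_4t=2$ a.s. The lower classes are as follows.

\begin{theorem}\label{test}
Let $h$ be positive and nondecreasing. The probability that
$U(t)\le-\ln h(\LL_3t)$ for arbitrarily large $t$ is $0$ or $1$ according as
\begin{equation}\label{eq:test}
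 \int^\infty\ell\,h(\ell)\,e^{-h(\ell)}\,d\ell
\end{equation}
converges or diverges. In particular,
$\liminf_{t\to\infty}(U(t)+\LL_5t)=-\ln2$ a.s.
\end{theorem}

Next let $S_k=\xi_1+\dots+\xi_k$, where $\xi,\xi_1,\xi_2,\ldots$ are i.i.d.\
with mean zero and variance one, and put
\begin{equation}
 R^*(t)=\sup_{k\ge t}\frac{[S_k]}{\sqrt{2k\LL_2k}},\qquad
 \Delta(x)=\E\big[\xi^2;\,|\xi|>x\big].
\end{equation}
\ocite{kls} extended their theorem to $R^*$ under an additional moment
condition, and asked whether finite variance is enough. The question was
answered by \ocite{de}*{Section 6}. Their invariance principle carries the
Gumbel law over to $S_k$ divided by a truncated standard deviation, and hence
to $S_k$ itself if $\Delta(x)=o(1/\LL_2x)$. This last condition is the one that
\ocite{einmahl} showed to be equivalent to the Darling--Erd\H os theorem. We
make no assumption on $\Delta$, and we allow arbitrary norming constants. For
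$c>0$ define the distribution function
\begin{equation}
 \Lambda_c(x)=\exp\left(-c\int_x^\infty\frac{e^{-z}}z\,dz\right)\quad(x>0),
 \qquad\Lambda_c(x)=0\quad(x\le0).
\end{equation}

\begin{theorem}\label{types}
Suppose that $(R^*(n)-\beta_n)/\alpha_n$ has a nondegenerate limit law for some
$\alpha_n>0$ and $\beta_n\in\R$. Then $\alpha_n\LL_2n$ has a limit in
$(0,\infty)$, and the limit law is of the type of $\Lambda$, or of $\Lambda_c$
for some $c>0$. Each of these types occurs.
\end{theorem}

Section~\ref{sec:rw} gives the asymptotic distribution of $R^*$ for every such
walk, and a necessary and sufficient condition for each type. The transition
takes place at $\Delta(x)\sim\frac32\LL_3x/\LL_2x$.

Upper-tail asymptotics for $R(t)$ follow from the work of \ocite{strassen} and
\ocite{lerche}; see \ocite{gg}. These concern the range in which
$\P\{R(t)>r\}\to0$. Nonasymptotic tail bounds are due to \ocite{dm}, and
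\ocite{novikov} has general estimates for moving boundaries.

Like \ocite{kls}, we work with the stationary Ornstein--Uhlenbeck process
$X(s)=e^{-s/2}B(e^s)$, whose generator is $\mathcal A$. In place of its
excursions we use its Dirichlet eigenvalues, as \ocite{breiman} did for
square-root boundaries. We follow the principal eigenfunction while the
boundary moves, in the spirit of the adiabatic theorem \cite{kato}.

\section{Proof of Theorem~\ref{main}}

Throughout, $C$ and $c$ denote positive constants that may change from line to
line, except that $c$ is also the parameter of $\Lambda_c$. Norms and inner
products are those of $L^2(\mu)$, where $\mu(dx)=\varphi(x)\,dx$. Let $\psi_a$
be the nonnegative unit eigenfunction for $\lambda(a)$, extended by zero off
$D_a$. Put $\psi_\infty=\one$ and $F=\bP^{1/2}$.

On the whole line, $-\mathcal A$ has the simple eigenvalues
$0,\frac12,1,\ldots$. By the min-max principle,
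\begin{equation}\label{gap}
 \text{the second Dirichlet eigenvalue on $D_a$ is at least $\tfrac12$.}
\end{equation}
We use a classical integral representation of the eigenfunctions. Let
$\chi=\exp$ if $\kappa=1$ and $\chi=\cosh$ if $\kappa=2$. For
$0\le\lambda\le\frac14$ define
\begin{equation}
 G_\lambda(x)=\frac{2^{1+\lambda}}{\Gamma(1-\lambda)}
 \int_0^\infty\big(\chi(xz)-1\big)\,e^{-z^2/2}\,z^{-1-2\lambda}\,dz.
\end{equation}

\begin{lemma}\label{eigen}
There is $a_0$ such that for $a\ge a_0$, $\lambda(a)$ is the unique root in
$(0,\frac14)$ of $\lambda G_\lambda(a)=1$. As $a\to\infty$,
\begin{align}
 \lambda(a)&=\tfrac\kappa2\,a\varphi(a)\big(1+O(a^{-2})\big),\label{lam}\\
 \langle\one,\psi_a\rangle&=1-(\kappa+o(1))\,\bP(a).\label{overlap}
\end{align}
Furthermore,
\begin{equation}\label{lip}
 \|\psi_a-\psi_b\|\le C\,|F(a)-F(b)|\qquad(a_0\le a\le b\le\infty).
\end{equation}
\end{lemma}

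\begin{proof}
The function $n(x,z)=\chi(xz)e^{-z^2/2}$ satisfies
$(\partial_x^2-x\partial_x)n=-z\partial_zn$. We integrate by parts and use
$\int_0^\infty z^{1-2\lambda}e^{-z^2/2}\,dz=2^{-\lambda}\Gamma(1-\lambda)$ to
obtain $\mathcal AG_\lambda=1-\lambda G_\lambda$. So $1-\lambda G_\lambda$
solves $\mathcal Af=-\lambda f$. It is strictly decreasing in $[x]$ when
$\lambda>0$.

The following estimates are uniform in $\lambda\in[0,\frac14]$. If $[x]\le2$,
then
\begin{equation}\label{G1}
 |G_\lambda(x)|+|\partial_\lambda G_\lambda(x)|\le C(1+|x|);
\end{equation}
for $\kappa=1$ and $x<0$ use $|e^{xz}-1|\le|x|z$. If $x\ge2$, then Laplace's
method at $z=x$ gives
\begin{equation}\label{G2}
\begin{gathered}
 G_\lambda(x)=\frac{2^{1+\lambda}}{\kappa\Gamma(1-\lambda)}\cdot
 \frac{1+O(x^{-2})}{x^{1+2\lambda}\varphi(x)},\\
 |\partial_\lambda G_\lambda(x)|\le C\ln x\;G_\lambda(x),\qquad
 G_\lambda'(x)\le Cx\,G_\lambda(x).
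\end{gathered}
\end{equation}
For large $a$, therefore, $\lambda G_\lambda(a)=1$ has a root
$\lambda\in(0,\frac14)$. For any such root, $f_a=(1-\lambda G_\lambda)^+$ is
Lipschitz, vanishes exactly off $D_a$, and is a Dirichlet eigenfunction there.
By \eqref{gap}, $\lambda=\lambda(a)$ and $\psi_a=f_a/\|f_a\|$. From \eqref{G2}
we get first $\lambda(a)\le Ca^{3/2}\varphi(a)$, and then \eqref{lam}.

From now on $\lambda=\lambda(a)$. Since $\lambda\ln a\to0$ and
$\int_2^adx/(x^2\varphi(x))\sim1/(a^3\varphi(a))$, the estimates \eqref{G1} and
\eqref{G2} imply that
\begin{equation}\label{G3}
 \int_{D_a}G_\lambda^2\,d\mu\sim\frac4{\kappa a^3\varphi(a)},\qquad
 \int_{D_a}|G_\lambda|\,d\mu=O(\ln a).
\end{equation}
Hence
$\|\one-f_a\|^2=\kappa\bP(a)+\lambda^2\int_{D_a}G_\lambda^2\,d\mu\sim2\kappa\bP(a)$,
while $\langle\one,\one-f_a\rangle=O(\lambda\ln a)$. So the variance of $f_a$
under $\mu$ is asymptotic to $2\kappa\bP(a)$. This variance equals
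$\|f_a\|^2(1-\langle\one,\psi_a\rangle^2)$, and \eqref{overlap} follows.

By \eqref{G2} and the implicit function theorem, $\lambda(a)$ is continuously
differentiable and $|\lambda'(a)|\le Ca\lambda(a)$. For fixed $x$, the map
$a\mapsto f_a(x)$ is locally Lipschitz, and for almost every $a$,
\[
 |\partial_af_a(x)|\le|\lambda'(a)|\,
 \big(|G_\lambda(x)|+\lambda|\partial_\lambda G_\lambda(x)|\big)\one_{D_a}(x).
\]
By \eqref{G1}--\eqref{G3}, the right side has norm at most
$C\sqrt{a\varphi(a)}\le C|F'(a)|$. Integrate over $a$. Because $f_a\to\one$ in
$L^2(\mu)$, this proves \eqref{lip}.
\end{proof}

The next lemma says that moving the eigenfunction along a curve costs only the
square of the length of that curve.

\begin{lemma}\label{adiabatic}
Let $e_0,\dots,e_n$ be unit vectors in a real Hilbert space, and put
$d_j=\|e_j-e_{j-1}\|$ and $d=d_1+\dots+d_n$. Let $Q_j$ be self-adjoint, with
$Q_je_j=e_j$ and with norm at most $\rho<1$ on $e_j^\perp$. Then
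$c_n=\langle Q_n\cdots Q_1e_0,e_n\rangle$ satisfies
\begin{equation}
 c_n\ge1-\frac{d^2}2\qquad\text{and}\qquad
 |c_n-\langle e_0,e_1\rangle|\le\frac d{1-\rho}\,\max_{j\ge2}d_j.
\end{equation}
\end{lemma}

\begin{proof}
Write $Q_j\cdots Q_1e_0=c_je_j+y_j$ with $y_j\perp e_j$. Then $|c_j|\le1$,
$c_0=1$, $y_0=0$ and $c_1=\langle e_0,e_1\rangle$. The distance from
$c_{j-1}e_{j-1}+y_{j-1}$ to $\R e_j$ is at most $\|y_{j-1}\|+d_j$. So
$\|y_j\|\le\rho(\|y_{j-1}\|+d_j)$. Also,
$c_j=c_{j-1}(1-d_j^2/2)+\langle y_{j-1},e_j-e_{j-1}\rangle$. Therefore
\[
 |c_j-c_{j-1}|\le\tfrac12d_j^2+d_j\sum_{i<j}\rho^{j-i}d_i.
\]
Sum over $j\ge1$ for the first claim, and over $j\ge2$ for the second.
\end{proof}

This yields an estimate for general boundaries, which need not be continuous
or monotone.

\begin{proposition}\label{boundary}
Let $g:[T,\infty)\to[a_0,\infty)$ have locally bounded variation and tend to
infinity. Let $V$ be the total variation of $F\circ g$, and put
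\[
 p(g)=\P\{[X(s)]\le g(s)\text{ for all }s\ge T\},\qquad
 I(g)=\int_T^\infty\lambda(g(s))\,ds.
\]
If $V<\infty$, then
\begin{equation}\label{two}
 (1-CV^2)\,e^{-I(g)}\le p(g)\le\big(1-\kappa\bP(g(T))\big)^{1/2}e^{-I(g)}.
\end{equation}
If in addition $g$ is nondecreasing, $I(g)<\infty$, and $F\circ g$ has
Lipschitz constant $L$, then
\begin{equation}\label{fine}
 \big|p(g)e^{I(g)}-\langle\one,\psi_{g(T)}\rangle\big|\le CLV.
\end{equation}
The constant $C$ is absolute.
\end{proposition}

\begin{proof}
Let $P^a_\eta$ be the time-$\eta$ transition operator of $X$ killed on leaving
$D_a$, where $0<\eta\le1$. It is self-adjoint on $L^2(\mu)$. By \eqref{gap},
$Q^a=e^{\eta\lambda(a)}P^a_\eta$ fixes $\psi_a$ and has norm at most
$\rho=e^{-\eta/4}$ on $\psi_a^\perp$. Let $J_j=[T+(j-1)\eta,T+j\eta]$. For any
$a_1,\dots,a_n\ge a_0$, the Markov property gives
\begin{equation}\label{steps}
 \P\big\{[X]\le a_j\text{ on }J_j,\ 1\le j\le n\big\}
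 =e^{-\eta\sum_j\lambda(a_j)}\langle Q^{a_n}\cdots Q^{a_1}\one,\one\rangle.
\end{equation}
Strict and weak inequalities give the same probability here, since boundary
points are regular.

For the upper bound take $a_j=\sup_{J_j}g$. We may add the condition
$[X(T)]\le g(T)$, which replaces the first $\one$ in \eqref{steps} by the
indicator of $D_{g(T)}$. The inner product is then at most
$\mu(D_{g(T)})^{1/2}$.

For the lower bound take $a_j=\inf_{J_j}g$. Apply Lemma~\ref{adiabatic} to the
vectors $\one,\psi_{a_1},\dots,\psi_{a_n},\one$, with the projection onto
$\R\one$ as the last operator. As $\sup F\circ g\le V$, \eqref{lip} gives
$d\le CV$. So the inner product in \eqref{steps} is at least $1-CV^2$. In both
cases let $\eta\to0$ with $n\eta$ fixed, noting that $\lambda\circ g$ is locally
Riemann integrable. Then let $n\eta\to\infty$. This proves \eqref{two}.

Under the additional hypotheses, both choices of $a_j$ give $d\le CV$ and,
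once $n$ is large, $\max_{j\ge2}d_j\le CL\eta$. By Lemma~\ref{adiabatic}, the
inner product in \eqref{steps} is then within $CLV$ of
$\langle\one,\psi_{a_1}\rangle$. Also, $\eta\sum_{j\ge1}\lambda(a_j)$ is within
$\eta\lambda(g(T))$ of $I(g)$. Let $n\to\infty$ and then $\eta\to0$ to obtain
\eqref{fine}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $T=\ln t$ and $g(s)=r\sqrt{2\ln s}$. Then $\P\{R(t)\le r\}=p(g)$ and
$V^2=\bP(g(T))$, and $I(g)<\infty$ by \eqref{lam}. Now \eqref{two} gives
$\frac12\le\theta\le C$. Because $|F'(a)|\le CaF(a)$ and $g(s)g'(s)=r^2/s$, we
may take $L=CVr^2/T$. By \eqref{fine} and \eqref{overlap},
$\theta=\kappa+o(1)+O(r^2/\ln t)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gumbel}]
Put $u=\LL_2t$, $\ell=\LL_3t$ and $\beta=(r^2-1)u$. By \eqref{lam}, for
$\beta\ge1$ the integral in \eqref{eq:main} is
\begin{equation}\label{J}
 J(\ell,r):=\int_u^\infty\lambda(r\sqrt{2v})\,e^v\,dv
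 =\frac{\kappa r}{2\sqrt\pi}\cdot\frac{u^{3/2}e^{-\beta}}\beta
 \left(1+O\Big(\frac1u+\frac1\beta\Big)\right).
\end{equation}
The event $\{U(t)\le x\}$ is $\{R(t)\le r\}$, where
\begin{equation}\label{rx}
 2u(r-1)=\tfrac32\ell-\ln\ell-\ln(3\sqrt\pi/\kappa)+x.
\end{equation}
If $|x|\le2\ln\ell$, then $\beta=2u(r-1)+O(\ell^2/u)$, and so
\begin{equation}\label{Jx}
 J(\ell,r)=e^{-x}\left(1+\frac{2\ln\ell}{3\ell}
 +O\Big(\frac{1+|x|}\ell\Big)\right).
\end{equation}
Since $(1+|x|)e^{-x}\Lambda(x)$ is bounded, Theorem~\ref{main} and Taylor's
formula give the expansion in this range. At $x=\pm2\ln\ell$, both distribution
functions are within $O(\ell^{-2})$ of $0$ or $1$. Monotonicity therefore
covers all other $x$. Finally, $\max_xe^{-x}\Lambda(x)=1/e$.
\end{proof}

\begin{remark}\label{constant}
We refer to the arXiv version of \ocite{kls}. Its Lemma 2.1 replaces
$\ln\tau(j)$ by $\ln j$, where $\tau$ is the inverse local time of $X$ at zero.
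But $\tau(j)/j\to\sqrt{2\pi}$, so this changes $2\LL_2t\,R(t)$ by
$\ln\sqrt{2\pi}+o(1)$. That is exactly the difference between the two centering
constants.
\end{remark}

\section{Proof of Theorem~\ref{test}}

The test is an analogue of the Robbins--Siegmund criterion for the maxima of
an i.i.d.\ sequence \cite{klass}. Assume first that
\begin{equation}\label{range}
 \ln\ell\le h(\ell)\le3\ln\ell.
\end{equation}
Define $r(\ell)$ by \eqref{rx} with $u=e^\ell$ and $x=-\ln h(\ell)$. It is
eventually decreasing, and $J(\ell,r(\ell))=h(\ell)+o(1)$ by \eqref{Jx}. By
\eqref{lam} and \eqref{J}, uniformly in $\ell'\ge\ell$,
\begin{equation}\label{hazard}
 -\partial_{\ell'}\ln J(\ell',r(\ell))
 =\big(\tfrac32+o(1)\big)\,\ell\,e^{\ell'-\ell}\qquad(\ell\to\infty).
\end{equation}
For large $j$ put $\ell_j=\sqrt{j/\ln j}$, $h_j=h(\ell_j)$ and $r_j=r(\ell_j)$,
and define $t_j$ by $\LL_3t_j=\ell_j$. Then
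$\ell_j(\ell_{j+1}-\ell_j)\sim1/(2\ln j)$ and $\frac13\ln j\le h_j\le2\ln j$.
So \eqref{eq:test} converges if and only if $\sum_je^{-h_j}$ does.

Suppose that the series converges. If $R(t)\le r(\LL_3t)$ for some
$t\in[t_j,t_{j+1}]$, then $R(t_{j+1})\le r_j$. By \eqref{hazard},
$J(\ell_{j+1},r_j)\ge h_j-C$. The last event thus has probability at most
$Ce^{-h_j}$, and the Borel--Cantelli lemma applies.

Suppose that the series diverges, and let $A_j=\{R(t_j)\le r_j\}$. By
Theorem~\ref{main}, $\P(A_j)\sim e^{-h_j}$. For $i<j$ apply \eqref{two} to the
boundary that equals $r_i\sqrt{2\ln s}$ on $[\ln t_i,\ln t_j)$ and
$r_j\sqrt{2\ln s}$ afterwards. As $i\to\infty$, uniformly in $j>i$,
\[
 \P(A_i\cap A_j)\le(1+o(1))\exp\big(-h_i-h_j+J(\ell_j,r_i)\big).
\]
If $j=i+k$ with $k\le(\ln i)^2$, then \eqref{hazard} gives
$J(\ell_j,r_i)\le(h_i+1)e^{-k/(3\ln i)}$. Because $h_j\ge h_i$, it follows that
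\[
 \P(A_i\cap A_j)\le C\,\P(A_i)\,e^{-c\min(k,\ln i)}.
\]
The sum over these $k$ is $O(\P(A_i))$. For larger $k$, monotonicity of $J$
gives $J(\ell_j,r_i)=o(1)$, so that
$\P(A_i\cap A_j)\le(1+o(1))\P(A_i)\P(A_j)$. Consequently,
\[
 \P\{A_j\text{ i.o.}\}\ge\limsup_{n\to\infty}
 \frac{\big(\sum_{j\le n}\P(A_j)\big)^2}{\sum_{i,j\le n}\P(A_i\cap A_j)}\ge1,
\]
where the first inequality is that of \ocite{ks}.

To remove \eqref{range}, let $\tilde h=\min(\max(h,\ln\ell),3\ln\ell)$. If
\eqref{eq:test} converges for a nondecreasing function, then that function
tends to infinity. Integration over $[\ell/2,\ell]$ shows that it eventually
exceeds $\ln\ell$. Hence the integrals for $h$ and $\tilde h$ converge
together. When they converge, $\tilde h\le h$ eventually, and we are done. When
they diverge, a.s.\ $U(t)\le-\ln\tilde h(\LL_3t)$ for arbitrarily large $t$. By
the convergent case applied to $3\ln\ell$, we have $\tilde h<3\ln\ell$, and so
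$\tilde h\ge h$, at all sufficiently large such times. This proves the test.
For the last assertion take $h(\ell)=a\ln\ell$; the integral converges exactly
when $a>2$.\qed

\section{An Application to Random Walks}\label{sec:rw}

Put $Y(t)=2(R^*(t)-1)$ and $\delta(v)=\E[\xi^2;\,\xi^2>\exp(e^v)]$. Define
\begin{equation}
 \nu(dv)=\frac\kappa{2\sqrt\pi}\,\sqrt v\,e^{-v\delta(v)}\,dv,\qquad
 K_u(y)=\int_u^\infty e^{-yv}\,\nu(dv).
\end{equation}
Note that $K_u(y)$ is finite for $y>0$ and infinite for $y<0$. As before,
$u=\LL_2t$.

\begin{theorem}\label{walk}
For every random walk with mean zero and variance one,
\begin{equation}
 \lim_{t\to\infty}\ \sup_{y\in\R}\Big|\P\{Y(t)\le y\}-e^{-K_u(y)}\Big|=0.
\end{equation}
\end{theorem}

If $\nu$ is finite, it follows that a.s.\ $R^*(t)=1$ for all large $t$, in
agreement with the integral test of Feller; see \ocite{de}*{Theorem 2.4}. If
$\nu$ is infinite, define $b(u)>0$ by $K_u(b(u))=1$.

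\begin{theorem}\label{domains}
\emph{(i)} A limit of type $\Lambda$ occurs in Theorem~\ref{types} if and only
if $\nu$ is infinite and
\begin{equation}\label{domG}
 \lim_{u\to\infty}u\big(b(u)-b(Au)\big)=\infty\qquad\text{for all }A>1.
\end{equation}
In that case $u(Y(t)-b(u))$ converges in law to $\Lambda$.

\emph{(ii)} A limit of type $\Lambda_c$ occurs if and only if
\begin{equation}\label{domc}
 \lim_{u\to\infty}\nu[u,Au]=c\ln A\qquad\text{for all }A>1.
\end{equation}
In that case $uY(t)$ converges in law to $\Lambda_c$.
\end{theorem}

Theorem~\ref{domains} is proved in the next section.

\begin{remark}\label{examples}
Any continuous function that decreases to zero agrees, for large $x$, with the
function $\Delta$ of some symmetric law of variance one. So all of the
following cases occur. We use the relation $\delta(\LL_2x+\ln2)=\Delta(x)$.
\begin{enumerate}
\item Suppose $\Delta(x)\LL_2x/\LL_3x\to p<\frac32$. Then
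$K_u(a\ln u/u)=u^{3/2-p-a+o(1)}$ for each $a>0$. Hence
$b(u)\sim(\frac32-p)\ln u/u$, and the limit is $\Lambda$.
\item Suppose $\Delta(x)\LL_2x-\frac32\LL_3x\to q\in\R$. Then
$\nu(dv)\sim c\,dv/v$ with $c=\kappa e^{-q}/(2\sqrt\pi)$, and the limit is
$\Lambda_c$.
\item Suppose $\Delta(x)\LL_2x=\frac32\LL_3x+\LL_4x$ for large $x$. Then $\nu$
is infinite, but $\nu[u,Au]\to0$ and $b(u)\le1/u$ eventually. No affine
normalization gives a nondegenerate limit.
\item Suppose $\Delta(x)\LL_2x/\LL_3x\to p>\frac32$. Then $\nu$ is finite.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{walk}]
By the Hartman--Wintner LIL, $Y(t)\ge0$ a.s. Also $K_u(2)\to0$. By monotonicity
it suffices to consider $y\in[0,2]$. Put $r=1+y/2$ and
$\sigma(s)^2=\E[\xi^2;\,\xi^2\le s]=1-\delta(\LL_2s)$.

We use Theorem 2.3(b),(c) of \ocite{de}, in dimension one and with truncation
level $\sqrt k$. It states that the walk and a Brownian motion $B$ can be
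constructed together so that a.s., for all large integers $k$,
\begin{equation}\label{DE}
 \max\big(|S_k|,|B(k)|\big)\ge\tfrac43\sqrt{k\LL_2k}
 \quad\Longrightarrow\quad
 |S_k-\sigma(k)B(k)|<\frac{2\sqrt k}{\LL_2k}.
\end{equation}
Define
\[
 g_\pm(s)=\frac{r\sqrt{2\ln s}}{\sigma(e^s)}\pm\frac3{\ln s}
 \qquad(s\ge T=\ln t).
\]
Almost surely, for all large $t$ and all $r\in[1,2]$,
\begin{equation}\label{sandwich}
 [X]\le g_-\text{ on }[T,\infty)\quad\Longrightarrow\quad R^*(t)\le r
 \quad\Longrightarrow\quad[X]\le g_+\text{ on }[T,\infty).
\end{equation}
Indeed, if $[S_k]>r\sqrt{2k\LL_2k}$ for some $k\ge t$, then \eqref{DE} applies
because $\sqrt2>\frac43$, and it gives $[B(k)]>\sqrt k\,g_-(\ln k)$. If
$[B(s)]>\sqrt s\,g_+(\ln s)$ for some $s\ge t$, let $k=\lceil s\rceil$. We have
$\sigma(k)\ge\sigma(s)$ and $|B(k)-B(s)|=O(\sqrt{\ln k})$. Therefore
\[
 [B(k)]>\frac{r\sqrt{2k\LL_2k}}{\sigma(k)}+\frac{5\sqrt k}{2\LL_2k},
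\]
and \eqref{DE} gives $[S_k]>r\sqrt{2k\LL_2k}$. This proves \eqref{sandwich}.

All estimates below are uniform in $y\in[0,2]$. Since $\sigma$ is monotone,
$g_\pm$ has variation $O(\sqrt{\ln s})$ on $[s,2s]$. Also, $|F'|\le Cs^{-1/3}$
to the right of $\inf_{[s,2s]}g_\pm$. Summing over dyadic intervals, we see
that $F\circ g_\pm$ has total variation $O(T^{-1/4})$. By \eqref{two},
$p(g_\pm)=e^{-I(g_\pm)}+o(1)$. By \eqref{lam},
\[
 I(g_\pm)=(1+o(1))\,\frac{\kappa r}{2\sqrt\pi}\int_u^\infty\sqrt v\,
 \exp\left(-v\Big(\frac{r^2}{1-\delta(v)}-1\Big)\right)dv.
\]
Put $z=y+\delta(v)$, so that $z\le r^2/(1-\delta(v))-1\le z+Cz^2$. The set of
$v$ for which $vz\ge2\ln v$ contributes $O(u^{-1/2})$ to both $I(g_\pm)$ and
$K_u(y)$. Off this set, $vz^2=o(1)$ and $r=1+o(1)$. Thus
$I(g_\pm)=(1+o(1))K_u(y)+o(1)$, where both sides may be infinite. It follows
that $e^{-I(g_\pm)}-e^{-K_u(y)}\to0$, and \eqref{sandwich} finishes the proof.
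\end{proof}

\section{Proof of Theorems~\ref{types} and~\ref{domains}}

Since $R^*(t)=R^*(\lceil t\rceil)$, we may let $t$ run through the reals, and
index the norming constants by $u$. Suppose that $(Y(t)-\beta_u)/\alpha_u$
converges in law to a nondegenerate distribution function $e^{-H}$. By
Theorem~\ref{walk},
\begin{equation}\label{Kconv}
 K_u(\beta_u+\alpha_ux)\to H(x)
\end{equation}
at the continuity points of $e^{-H}$.

\subsection*{Step 1: The norming constants}
Choose a continuity point at which $0<H<\infty$. After a shift it is $x=0$.
Put $\rho=H(0)$. When the limit is of type $\Lambda$, we make the choice so
that $\rho=1$. By \eqref{Kconv}, $\nu$ is infinite. In Steps 1--3, define $b(u)$
by $K_u(b(u))=\rho$. This function decreases to zero.

As a limit of convex functions, $H$ is finite and convex on some interval
$(-\varepsilon,\infty)$. Also $H(\infty)=0$. So $H$ is strictly decreasing near
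$0$, whence $(b(u)-\beta_u)/\alpha_u\to0$. We may therefore take
$\beta_u=b(u)$.

Let $Z_u$ have the law $\rho^{-1}e^{-b(u)v}\nu(dv)$ on $[u,\infty)$, and put
$m(u)=\E Z_u$. By \eqref{Kconv}, $\E\exp(-x\alpha_uZ_u)\to H(x)/\rho$ for all
$x>-\varepsilon$. Hence $\alpha_uZ_u$ converges in law, together with all of
its moments. The limit is a.s.\ positive because $H(\infty)=0$. In particular,
$\alpha_um(u)$ has a limit in $(0,\infty)$. After a change of scale we may take
$\alpha_u=1/m(u)$. Then $W_u=Z_u/m(u)$ converges in law to some $W>0$, and
$\E W_u^2\to\E W^2<\infty$.

\subsection*{Step 2: A change of clock}
Put $\tau(u)=\rho^{-1}\int_1^ue^{-b(v)v}\nu(dv)$ and $w_u=u/m(u)\le1$. The
functions $b$ and $m$ are locally Lipschitz. Differentiate the identities
\[
 \int_u^\infty e^{-b(u)v}\nu(dv)=\rho,\qquad
 \int_u^\infty v\,e^{-b(u)v}\nu(dv)=\rho\,m(u)
\]
to find that
\begin{equation}\label{ode}
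 db=-\frac{d\tau}m,\qquad d\ln m=\big(\E W_u^2-w_u\big)\,d\tau.
\end{equation}
For large $u$ this gives $0\le d\ln m/d\tau\le C$. As $m(u)\ge u$, it follows
that $\tau(u)\to\infty$. So for $h\ge0$ we can define $u_h$ by
$\tau(u_h)=\tau(u)+h$, and then
\begin{equation}\label{clock}
 m(u)\le m(u_h)\le e^{Ch}m(u),\qquad
 b(u)-b(u_h)=\int_0^h\frac{ds}{m(u_s)}\ge\frac h{m(u_h)}.
\end{equation}

We claim that $w_u$ converges to $w$, the essential infimum of $W$. Since
$W_u\ge w_u$, we have $\limsup w_u\le w$. On the other hand, for fixed $h>0$,
\[
 \P\{Z_u\ge u_h\}=\E\exp\big(-(b(u)-b(u_h))Z_{u_h}\big)
 \le\E e^{-hW_{u_h}}\to\E e^{-hW}<1.
\]
Thus $\P\{W_u<u_h/m(u)\}$ stays away from zero, which forces
$\liminf u_h/m(u)\ge w$. By \eqref{clock}, $\liminf w_{u_h}\ge e^{-Ch}w$. Now
$u_h$ ranges over all large numbers as $u$ does. Letting $h\downarrow0$ proves
the claim.

By \eqref{ode}, $d\ln m/d\tau\to\gamma:=\E W^2-w\ge0$. Put
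$q(h)=\int_0^he^{-\gamma s}\,ds$. Locally uniformly in $h$,
\begin{equation}\label{limits}
 \frac{m(u_h)}{m(u)}\to e^{\gamma h},\qquad
 \frac{u_h}{m(u)}\to we^{\gamma h},\qquad
 \big(b(u)-b(u_h)\big)m(u)\to q(h).
\end{equation}

\subsection*{Step 3: The limit law}
Fix $x>-q(\infty)$, and put $y=b(u)+x/m(u)$. Take $N$ so large that
$x+q(N)>0$. Splitting the integral $K_u(y)$ at $u_N$, we obtain
\[
 K_u(y)=\rho\int_0^Ne^{-(y-b(u_h))u_h}\,dh
 +\rho\,\E\exp\big(-(y-b(u_N))\,m(u_N)\,W_{u_N}\big).
\]
By \eqref{limits}, the last term converges to
$\rho\,\E\exp(-(x+q(N))e^{\gamma N}W)$ as $u\to\infty$. This tends to zero as
$N\to\infty$, because $W>0$. Therefore
\begin{equation}\label{H}
 H(x)=\rho\int_0^\infty\exp\big(-w\,(x+q(h))\,e^{\gamma h}\big)\,dh
 \qquad(x>-q(\infty)).
\end{equation}
Since $H(0)<\infty$, we must have $w>0$. So $u\alpha_u=w_u$ has a positive
finite limit.

If $\gamma=0$, then $H(x)=\rho e^{-wx}/w$ for all $x$, and the limit is of type
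$\Lambda$. If $\gamma>0$, then the substitution $z=w(x+1/\gamma)e^{\gamma h}$
turns \eqref{H} into
\begin{equation}\label{Hc}
 H(x)=c\int_{w(x+1/\gamma)}^\infty\frac{e^{-z}}z\,dz\quad(x>-1/\gamma),
 \qquad c=\frac{\rho\,e^{w/\gamma}}\gamma.
\end{equation}
This tends to infinity as $x\downarrow-1/\gamma$, so the limit is of type
$\Lambda_c$. The types are distinct: $\Lambda$ has no finite left endpoint,
while $\Lambda_c(x)$ is of order $x^c$ as $x\downarrow0$.

\subsection*{Step 4: The domains of attraction}
Suppose the limit is of type $\Lambda$, so that $\gamma=0$ and $\rho=1$. By
\eqref{limits}, $u_h/u\to1$ for each $h$. Hence, for $A>1$ and large $u$,
\[
 u\big(b(u)-b(Au)\big)\ge u\big(b(u)-b(u_h)\big)\to wh.
\]
As $h$ is arbitrary, \eqref{domG} holds. Conversely, assume \eqref{domG}. Fix
$x\in\R$ and $A>1$, and put $y=b(u)+x/u$. For large $u$,
\[
 K_{Au}(y)\le\exp\big(-Au\,(y-b(Au))\big)\to0.
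\]
The case $x=0$ shows that the mass of $[u,Au]$ under $e^{-b(u)v}\nu(dv)$ tends
to $1$. So every limit point of $K_u(y)$ lies between $e^{-x}$ and $e^{-Ax}$.
Let $A\downarrow1$ and apply Theorem~\ref{walk}. This proves part (i) of
Theorem~\ref{domains}.

Suppose the limit is of type $\Lambda_c$, so that $\gamma>0$. For large $u$ we
have $m(u_h)\ge e^{\gamma h/2}m(u)$ for all $h\ge0$. By \eqref{clock} and
dominated convergence,
\[
 b(u)m(u)=\int_0^\infty\frac{m(u)}{m(u_h)}\,dh\to\frac1\gamma.
\]
Thus $u(b(u)+x/m(u))\to w(x+1/\gamma)$, and \eqref{Hc} shows that $uY(t)$
converges in law to $\Lambda_c$. By Theorem~\ref{walk}, the latter convergence
is equivalent to
\[
 \int_1^\infty e^{-xz}\,\nu(u\,dz)\to\int_1^\infty e^{-xz}\,\frac{c\,dz}z
 \qquad\text{for all }x>0.
\]
This in turn is equivalent to \eqref{domc}, by the continuity theorem for
Laplace transforms \cite{feller}*{Section XIII.1, Theorem 2a}. The converse
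half of that theorem requires the transforms to be bounded in $u$. They are,
since \eqref{domc} implies $\sup_{v\ge1}\nu[v,2v]<\infty$. This proves part
(ii). Finally, Remark~\ref{examples} shows that every type occurs, and
Theorem~\ref{types} follows.\qed

\begin{bibdiv}
\begin{biblist}

\bib{breiman}{article}{
 author={Breiman, L.},
 title={First exit times from a square root boundary},
 journal={Proc. Fifth Berkeley Sympos. Math. Statist. Probab.},
 volume={II, Part 2}, date={1967}, pages={9--16}}

\bib{de}{article}{
 author={Dierickx, G.}, author={Einmahl, U.},
 title={A general Darling--Erd\H{o}s theorem in Euclidean space},
 journal={J. Theoret. Probab.}, volume={31}, date={2018}, pages={1142--1165},
 note={Numbering as in arXiv:1608.04549}}

\bib{dm}{article}{
 author={Dobric, V.}, author={Marano, L.},
 title={Lower bounds for the distribution of suprema of Brownian increments and
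 Brownian motion normalized by the corresponding modulus functions},
 date={2014}, note={arXiv:1408.0706}}

\bib{einmahl}{article}{
 author={Einmahl, U.},
 title={The Darling--Erd\H{o}s theorem for sums of i.i.d. random variables},
 journal={Probab. Theory Related Fields}, volume={82}, date={1989},
 pages={241--257}}

\bib{erdos}{article}{
 author={Erd\H{o}s, P.},
 title={On the law of the iterated logarithm},
 journal={Ann. of Math.}, volume={43}, date={1942}, pages={419--436}}

\bib{feller}{book}{
 author={Feller, W.},
 title={An Introduction to Probability Theory and Its Applications, Vol. II},
 edition={2}, publisher={Wiley}, address={New York}, date={1971}}

\bib{gg}{article}{
 author={Gerhold, S.}, author={Gerstenecker, C.},
 title={Large deviations related to the law of the iterated logarithm for
 It\^o diffusions},
 date={2019}, note={arXiv:1903.01175}}

\bib{kato}{article}{
 author={Kato, T.},
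 title={On the adiabatic theorem of quantum mechanics},
 journal={J. Phys. Soc. Japan}, volume={5}, date={1950}, pages={435--439}}

\bib{khintchine}{book}{
 author={Khintchine, A.},
 title={Asymptotische Gesetze der Wahrscheinlichkeitsrechnung},
 publisher={Springer}, address={Berlin}, date={1933}}

\bib{kls}{article}{
 author={Khoshnevisan, D.}, author={Levin, D. A.}, author={Shi, Z.},
 title={An extreme-value analysis of the LIL for Brownian motion},
 journal={Electron. Comm. Probab.}, volume={10}, date={2005}, pages={196--206},
 note={Statements quoted from arXiv:math/0411376, November 2004}}

\bib{klass}{article}{
 author={Klass, M. J.},
 title={The Robbins--Siegmund series criterion for partial maxima},
 journal={Ann. Probab.}, volume={13}, date={1985}, pages={1369--1370}}

\bib{ks}{article}{
 author={Kochen, S.}, author={Stone, C.},
 title={A note on the Borel--Cantelli lemma},
 journal={Illinois J. Math.}, volume={8}, date={1964}, pages={248--251}}

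\bib{lerche}{book}{
 author={Lerche, H. R.},
 title={Boundary Crossing of Brownian Motion},
 series={Lecture Notes in Statistics}, volume={40},
 publisher={Springer}, address={Berlin}, date={1986}}

\bib{novikov}{article}{
 author={Novikov, A. A.},
 title={On estimates and the asymptotic behavior of nonexit probabilities of a
 Wiener process to a moving boundary},
 journal={Math. USSR-Sb.}, volume={38}, date={1981}, pages={495--505}}

\bib{strassen}{article}{
 author={Strassen, V.},
 title={Almost sure behavior of sums of independent random variables and
 martingales},
 journal={Proc. Fifth Berkeley Sympos. Math. Statist. Probab.},
 volume={II, Part 1}, date={1967}, pages={315--343}}

\end{biblist}
\end{bibdiv}
\end{document}
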